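\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand\gen[1]{\langle{#1}\rangle}
\newcommand\val[1]{[\![{#1}]\!]}
\newcommand\N{\mathbb{N}}
\newcommand\F{\mathbb{F}}
\newcommand\BB{\mathbb{B}}
\newcommand\pp{\mathfrak{p}}
\newcommand\qq{\mathfrak{q}}
\newcommand\mm{\mathfrak{m}}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Col}{\mathsf{Col}}
\DeclareMathOperator{\Kdim}{\mathsf{Kdim}}

\begin{document}

\title{A constructive transfer theorem for Noetherian rings}
\author{Claude}
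\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every geometric theorem of ZFC about Noetherian local rings holds constructively, Zariski-locally, for all coherent rings that are Noetherian in the sense of Richman and Seidenberg. No decidability hypothesis is needed. In particular, the new intersection theorem, Auslander's zero-divisor theorem and the monomial theorem hold for these rings in intuitionistic set theory with dependent choice. We give direct predicative proofs of Krull's height theorem and of the dimension formula for polynomial rings in the same generality. Finally, we show that all geometric theorems about Noetherian rings, local or not, transfer to inductively Noetherian rings, and that this fails for the Richman--Seidenberg definition.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, a ring means a commutative ring with $1$.

A guiding aim of constructive algebra is a form of Hilbert's program. When a concrete statement has been proved with prime ideals, maximal ideals and excluded middle, one asks for a proof without them, and hence for an algorithm \cite{MRR88,CL06,LQ15}.
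Barr's theorem \cite{Bar74} and the dynamical method \cite{CLR01} explain why this succeeds when the hypotheses and the conclusion are geometric.
These ideas have recently led Kuroki \cite{Kur24} to a constructive proof of the general Nullstellensatz for Jacobson rings.

Much of commutative algebra lies outside their scope, because the Noetherian hypothesis is not geometric.
Richman \cite{Ric74} and Seidenberg \cite{Sei74} have found the standard constructive substitute: the ring is coherent, and every ascending chain of finitely generated ideals has two equal consecutive terms.
Hilbert's basis theorem, the Artin--Rees lemma and Krull's intersection theorem hold for such rings, each by a separate argument \cite[Chapter VIII]{MRR88}.
Other results have required more.
The principal ideal theorem in that chapter is proved for Lasker--Noether rings, where ideal membership is decidable and minimal primes can be computed.
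Coquand, Lombardi, and Schuster \cite{CLS05} have constructed nilregular elements when equality is decidable.
Kuroki \cite{Kur25} has bounded the dimension of $A[X]$ when an ordinal bound for the length of $A$ is given.
As far as we know, even the principal ideal theorem has had no constructive proof for general coherent Noetherian rings.

In this paper, we extend Barr's theorem to the Noetherian hypothesis.
Our main theorem (\cref{main}) says that, to prove that a geometrically defined ideal of a coherent Noetherian ring $A$ contains $1$, it is enough to prove \emph{classically} that the ideal lies in no prime $\pp$ for which $A_\pp$ is Noetherian in the usual sense.
It follows that every geometric theorem of ZFC about Noetherian local rings is constructively true, locally, for all coherent Noetherian rings (\cref{local-transfer}).
The classical proof is arbitrary. It may use completions, injective modules or perfectoid algebras, and we illustrate this with three of the homological conjectures (\cref{homological}).

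The central step is \cref{key}.
A Richman--Seidenberg ring need not become Noetherian when classical logic is forced on it, so Barr's theorem cannot be applied to the desired conclusion.
We apply it instead to a geometric statement about a single step of an ascending chain.
This is possible because a local ring is Noetherian as soon as its maximal ideal is finitely generated and the chains $(I:a^n)$ stabilize for finitely generated $I$.

All constructive arguments below may use dependent choice (DC), but not Markov's principle or bar induction.
Since the main theorem accepts any proof in ZFC, its output is a proof in the impredicative intuitionistic set theory IZF with DC.
For dimension theory we remove this reservation.
\Cref{sec-height} contains elementary predicative proofs of the principal ideal theorem, the height theorem, and the formula for the dimension of $A[X]$ (\cref{pit,height,polynomial}).

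The last section concerns the stronger, inductive notion of Noetherian ring of Coquand and Persson \cite{CP99}.
For these rings the transfer holds globally and without coherence (\cref{inductive}).
For the Richman--Seidenberg notion, neither coherence nor the restriction to local statements can be dropped (\cref{sharp}).

\section{Noetherian rings}
This section fixes the definitions and describes the statements that we transfer.
We write $\gen U$ for the ideal generated by $U\subseteq A$, $\Nil U$ for its radical, and $A_s$ for $A[1/s]$.
The ideal $\Jac0$ consists of the $a$ such that $1-ab$ is invertible for all $b$.
For ideals $I,L$, put $(I:L^\infty):=\bigcup_n(I:L^n)$.

\begin{definition}[\cite{Ric74,Sei74}]
A ring is \emph{coherent} if the module of relations of each finite family of its elements is finitely generated.
It is \emph{Noetherian} if for every chain $I_0\subseteq I_1\subseteq\cdots$ of finitely generated ideals, there is an $n$ with $I_n=I_{n+1}$.
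\end{definition}

In ZFC, this is the usual Noetherian condition, and it implies coherence.

\begin{proposition}\label{basic}
Let $A$ be a coherent Noetherian ring, $s\in A$, and $I,L$ be finitely generated ideals.
\begin{enumerate}
\item The ideal $(I:L)$ is finitely generated, and $(I:L^\infty)=(I:L^n)$ for some $n$.
\item The rings $A/I$, $A_s$ and $A[X]$ are coherent Noetherian.
\end{enumerate}
\end{proposition}
\begin{proof}
Finite generation of $(I:L)$ and coherence of $A/I$ and $A_s$ are standard \cite{MRR88,LQ15}.
If two consecutive terms of the chain $(I:L^n)$ agree, then so do all later terms.
Finitely generated ideals of $A/I$ have finitely generated preimages in $A$, and by (1) the same is true for $A_s$. Hence these rings are Noetherian.
The assertion about $A[X]$ is \cite[Theorem VIII-1.5]{MRR88}.
\end{proof}

\begin{definition}[\cite{Lom02}]
Define multiplicative submonoids of $A$ by $\mathcal S():=\{1\}$ and
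\[\mathcal S(x_0,\ldots,x_n):=\{x_0^e(m+cx_0):e\ge0,\ m\in\mathcal S(x_1,\ldots,x_n),\ c\in A\}.\]
A sequence $x$ is \emph{singular} if $0\in\mathcal S(x)$.
For $n\ge-1$, we write $\Kdim A\le n$ if every sequence of length $n+1$ is singular.
\end{definition}

Classically, $(x_0,\ldots,x_n)$ is nonsingular if and only if there are primes $\pp_0\subseteq\cdots\subseteq\pp_{n+1}$ with $x_i\in\pp_{i+1}\setminus\pp_i$ for all $i$. Thus $\Kdim$ is the usual Krull dimension \cite[Chapter XIII]{LQ15}.

We use the language of rings, enlarged by countably many constants and relation symbols.

\begin{definition}
A \emph{geometric formula} is a countable, possibly empty, disjunction of existentially quantified finite conjunctions of atomic formulas, with finitely many free variables.
A \emph{geometric theory} is a countable set of axioms $\forall x\,(\varphi(x)\to\psi(x))$, where $\varphi,\psi$ are geometric and $x$ is a tuple, that includes the ring axioms.
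All disjunctions and theories are given by primitive recursive enumerations, so that they can be named in set theory.
\end{definition}

Up to constructive equivalence, geometric formulas are closed under finite conjunction, countable disjunction and existential quantification.
A family of statements indexed by $k\in\N$ can be treated as one statement: add nullary relation symbols $N_k$, require that exactly one of them holds, and put $N_k$ in the premises of the axioms that belong to $k$.
We do this tacitly.

\begin{example}\label{geometric-examples}
The following conditions are geometric theories: a constant belongs to $\Jac0$; a complex of matrices of constants is exact; its homology is annihilated by given constants; a constant is regular on the cokernel of a matrix; $\Kdim A/I\le n$, where $I$ is generated by constants.
An arbitrary ideal $I$ can be named by a relation symbol, and ``$x\in\Nil I$'' is then a geometric formula.
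\end{example}

\begin{definition}
Let $T$ be a geometric theory with no relation symbol other than equality.
A ring $A$, with values for the constants, \emph{satisfies $T$ locally} if for each axiom $\forall x\,(\varphi\to\psi)$, each $s\in A$, and each tuple $x$ in $A_s$ with $A_s\models\varphi(x)$, we have
\[s\in\Nil\{st:t\in A,\ A_{st}\models\psi(x)\}.\]
\end{definition}

Clearing denominators shows that this condition on $A$ is itself a geometric theory $T^{\mathrm{loc}}$.
Geometric formulas are preserved by homomorphisms, and one that holds in $A_\pp$ holds in $A_s$ for some $s\notin\pp$.
Hence, classically, $A\models T^{\mathrm{loc}}$ if and only if $A_\pp\models T$ for every prime $\pp$.

\section{The transfer theorem}
We begin with the form of Barr's theorem that we need.
It is known in essence; compare Rathjen \cite{Rat16} and Blechschmidt \cite{Ble20}.
The proof combines Friedman's translation \cite{Fri78} with the generic enumeration of a set \cite{JT84}, which Blechschmidt and Schuster \cite{BS22} have used in constructive algebra.
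We include it because the construction is needed again in \cref{sec-inductive}.

\begin{proposition}\label{barr}
Let $T,S$ be geometric theories. If ZFC proves that every model of $T$ satisfies $S$, then so does IZF.
\end{proposition}
\begin{proof}
Replace operations and constants by their graphs, treat equality as a relation symbol, and add to $T$ the geometric axioms expressing their properties.
The assertion that every model of $T$ with underlying set $\N$ satisfies $S$ is $\Pi^1_1$.
By Shoenfield's absoluteness theorem \cite{Sho61}, every $\Pi^1_2$ theorem of ZFC is a theorem of ZF. So ZF proves this assertion.

Now work in IZF. Let $A\models T$, let $\forall x\,(\varphi\to\psi)$ be an axiom of $S$, and suppose that $A\models\varphi(a)$, where $a=(a_0,\ldots,a_{k-1})$.
Let $G$ be the proposition $A\models\psi(a)$.
Let $P$ be the set of finite lists $p=(p_0,p_1,\ldots)$ in $A$ that begin with $a$, and write $q\ge p$ if $q$ extends $p$.
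For an upward closed $U\subseteq P$, put
\[U^*:=\{p\in P:\forall q\ge p.\ (q\in U\to G)\}.\]
The operation $U\mapsto U^{**}$ is a closure operator that preserves finite intersections.
Its fixed points form a complete Boolean algebra $\BB$, with meets $\bigcap U_i$, joins $(\bigcup U_i)^{**}$, and least element $\{p\in P:G\}$.
The definition also gives the following fact:
\begin{equation}\label{density}
\text{if every $q\ge p$ has an extension in $U$, then $p\in U^{**}$.}
\end{equation}

IZF proves that each of its axioms is valid in the Heyting-valued universe over any complete Heyting algebra, and quantifiers over $\N$ are computed there as meets and joins over the ordinary natural numbers \cite{Gra79}.
Since $\BB$ is Boolean, each theorem of ZF is valid in $V^{(\BB)}$.

For a geometric formula $\chi$ and natural numbers $n=(n_1,\ldots,n_l)$, let $|\chi(n)|$ be the set of $p\in P$ such that all $p_{n_i}$ are defined and $A\models\chi(p_{n_1},\ldots,p_{n_l})$.
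Define a structure $\tilde A$ on $\N$ in $V^{(\BB)}$ by giving each atomic formula $\chi(n)$ the truth value $|\chi(n)|^{**}$.
We claim that
\begin{equation}\label{values}
\val{\tilde A\models\chi(n)}=|\chi(n)|^{**}
\end{equation}
for every geometric $\chi$.
By \eqref{density}, requiring lists to have more than a given number of entries does not change the closure, so unused variables do not matter.
Conjunctions and disjunctions then follow from the description of $\BB$.
For the existential quantifier, we have
\[\textstyle\bigcup_m|\chi(n,m)|\subseteq|\exists y\,\chi(n,y)|\subseteq\bigl(\bigcup_m|\chi(n,m)|\bigr)^{**},\]
where the second inclusion follows from \eqref{density} by appending a witness.

By \eqref{values}, the structure $\tilde A$ is a model of $T$ and satisfies $\varphi(0,\ldots,k-1)$.
Hence it satisfies $\psi(0,\ldots,k-1)$ with value $P$.
By \eqref{values} again, this value is $\{p:G\}^{**}=\{p:G\}$. Thus $G$ holds.
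\end{proof}

The next two lemmas are proved in ZFC.
The first combines a criterion of Nagata \cite[(31.8)]{Nag62} with a weak form of the chain condition on colon ideals studied by Lu \cite{Lu88}.

\begin{lemma}[classical]\label{local-criterion}
Let $R$ be a local ring whose maximal ideal $\mm$ is finitely generated.
Suppose that the chain $(I:a^n)$ stabilizes for every finitely generated ideal $I$ and every $a\in R$. Then $R$ is Noetherian.
\end{lemma}
\begin{proof}
Write $\mm=\gen{a_1,\ldots,a_r}$.
We first show that $\bigcap_N(I+\mm^N)=I$ for finitely generated $I$.
Let $x\notin I$. Then $x\notin I_0:=I+\mm x$.
Suppose that $I_{j-1}\supseteq I_0$ is finitely generated and $x\notin I_{j-1}$.
Choose $n$ with $(I_{j-1}:a_j^n)=(I_{j-1}:a_j^{n+1})$, and put $I_j:=I_{j-1}+\gen{a_j^n}$.
If $x\equiv a_j^ny$ modulo $I_{j-1}$, then $a_j^{n+1}y\equiv a_jx\equiv0$, and so $x\equiv a_j^ny\equiv0$.
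Hence $x\notin I_j$.
The ideal $I_r$ contains $I+\mm^N$ for some $N$, which proves the claim.

Let $H$ be any ideal.
The graded ring $\bigoplus_n\mm^n/\mm^{n+1}$ is finitely generated over a field.
Hence the ideal of initial forms of $H$ is generated by the initial forms of finitely many elements of $H$. Let $I$ be the ideal generated by these elements.
Then $H\cap\mm^n\subseteq I+(H\cap\mm^{n+1})$ for all $n$. Thus $H\subseteq\bigcap_N(I+\mm^N)=I$.
\end{proof}

\begin{lemma}[classical]\label{key}
Let $A$ be a ring in which $(I:L)$ is finitely generated and $(I:a^n)$ stabilizes for all finitely generated ideals $I,L$ and all $a\in A$.
Let $J$ be a radical ideal such that $A_\pp$ is non-Noetherian for every prime $\pp\supseteq J$.
Then for every finitely generated ideal $I\subseteq J$, there is a finitely generated ideal $L\subseteq J$ with $(I:L)\subseteq J$.
\end{lemma}
\begin{proof}
Suppose that there is no such $L$. Since $J$ is radical, the set
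\[Z_L:=\{\qq\in\operatorname{Spec}A:J\subseteq\qq,\ (I:L)\not\subseteq\qq\}\]
is nonempty for each finitely generated $L\subseteq J$.
Since $(I:L)$ is finitely generated, $Z_L$ is closed in the constructible topology, which is compact.
As $Z_{L+L'}\subseteq Z_L\cap Z_{L'}$, some $\qq$ belongs to every $Z_L$. Then $JA_\qq=IA_\qq$.

Choose a prime $\pp\subseteq\qq$ minimal over $J$.
Since $J$ is radical, $\pp A_\pp=JA_\pp=IA_\pp$ is finitely generated.
The stabilization hypothesis passes to $A_\pp$.
Thus $A_\pp$ is Noetherian by \cref{local-criterion}, a contradiction.
\end{proof}

The conclusion of this lemma is geometric once colon ideals are named in the language. This gives the main theorem.

\begin{theorem}[The Transfer Theorem]\label{main}
Let $T$ be a geometric theory and $\theta(s)$ be a geometric formula. Suppose that ZFC proves:
\begin{quote}
if $A\models T$ and $\pp$ is a prime ideal such that $A_\pp$ is Noetherian, then $\theta(s)$ holds for some $s\in A\setminus\pp$.
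\end{quote}
Then IZF${}+{}$DC proves:
\begin{quote}
if $A\models T$ is coherent Noetherian, then the elements $s$ satisfying $\theta(s)$ generate the unit ideal.
\end{quote}
\end{theorem}
\begin{proof}
In any model of $T$, put $J:=\Nil\{s:\theta(s)\}$. Membership in $J$ is a geometric formula.
Add new relation symbols $\Col(u;v;w)$ for tuples $u,v,w$ of all lengths. Let $T'$ consist of $T$ and the universal closures of the following formulas, where $m$ is the length of $w$:
\begin{gather*}
\textstyle\bigvee_m\exists w\ \Col(u;v;w),\\
\textstyle\Col(u;v;w)\to\bigwedge_{i,j}w_iv_j\in\gen u,\\
\textstyle\Col(u;v;w)\wedge\bigwedge_jxv_j\in\gen u\to x\in\gen w,\\
\textstyle\bigvee_{n,m}\exists w\ \bigl(\Col(u;a^n;w)\wedge\Col(u;a^{n+1};w)\bigr).
\end{gather*}
In a model of $T'$, the relation $\Col(u;v;w)$ implies $(\gen u:\gen v)=\gen w$.
Hence ZFC proves that every model of $T'$ satisfies the hypotheses of \cref{key}, and therefore satisfies the geometric axioms
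\begin{equation}\label{step}
\textstyle\bigwedge_iu_i\in J\ \to\ \bigvee\exists v,w\ \bigl(\Col(u;v;w)\wedge\bigwedge_jv_j\in J\wedge\bigwedge_hw_h\in J\bigr).
\end{equation}
Here the disjunction runs over the lengths of $v$ and $w$.
By \cref{barr}, IZF also proves that every model of $T'$ satisfies \eqref{step}.

Now work in IZF${}+{}$DC, and let $A\models T$ be coherent Noetherian.
Interpret $\Col(u;v;w)$ as $(\gen u:\gen v)=\gen w$. Then $A\models T'$ by \cref{basic}.
By \eqref{step}, for every finitely generated $I\subseteq J$ there is a finitely generated $L\subseteq J$ with $(I:I+L)=(I:L)\subseteq J$.
Dependent choice gives a chain $0=I_0\subseteq I_1\subseteq\cdots$ of finitely generated ideals such that $(I_n:I_{n+1})\subseteq J$ for all $n$.
For some $n$ we have $I_n=I_{n+1}$, and hence $1\in J$.
\end{proof}

\begin{remark}
Every $\Pi^0_2$ sentence of arithmetic can be written as a geometric theory.
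So a foundation that receives all ZFC proofs, as in \cref{main}, must prove the same $\Pi^0_2$ sentences as ZFC. This is why the theorem is stated for IZF.
\end{remark}

\begin{corollary}\label{local-transfer}
Let $T,S$ be geometric theories with no relation symbol other than equality.
Suppose that ZFC proves that every Noetherian local ring satisfying $T$ satisfies $S$.
Then IZF${}+{}$DC proves that every coherent Noetherian ring satisfying $T$ locally satisfies $S$ locally.
\end{corollary}
\begin{proof}
Let $\forall x\,(\varphi\to\psi)$ be an axiom of $S$, and suppose that $A_s\models\varphi(c)$.
The ring $A_s$ is coherent Noetherian and satisfies $T$ locally, so we may assume $s=1$.
Name $c$ by constants, and apply \cref{main} to the theory $T^{\mathrm{loc}}\cup\{\varphi(c)\}$ and the formula $\theta(t)$ expressing $A_t\models\psi(c)$.
The hypothesis holds because a Noetherian $A_\pp$ satisfies $T$ and $\varphi(c)$, and hence $\psi(c)$.
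\end{proof}

A ring is \emph{residually discrete local} if it has an ideal $\mm$ with $1\notin\mm$ such that every element is invertible or lies in $\mm$.
For these rings no localization is needed, and relation symbols are allowed.

\begin{corollary}\label{discrete-transfer}
Let $T,S$ be geometric theories.
If ZFC proves that every Noetherian local model of $T$ satisfies $S$, then IZF${}+{}$DC proves that every coherent Noetherian residually discrete local model of $T$ satisfies $S$.
\end{corollary}
\begin{proof}
Let $\forall x\,(\varphi\to\psi)$ be an axiom of $S$.
Add to $T$ constants $c$, the axiom $\varphi(c)$, and a relation symbol for $\mm$ with its defining properties.
Let $\theta(s)$ be ``$s\in\mm$ or $\psi(c)$''.
Classically, either $\pp$ omits an element of $\mm$, or $A_\pp=A$. So the hypothesis of \cref{main} holds.
Hence $1$ is a linear combination of finitely many elements satisfying $\theta$.
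Either $\psi(c)$ holds or all these elements lie in $\mm$, and the latter is impossible.
\end{proof}

\begin{example}
Let $(A,\mm)$ be coherent Noetherian and residually discrete local, and let $a\in\mm$.
Then $A_a$ is Jacobson in the sense of \cite{Kur24}: for every ideal $I$ of $A_a$, if $1\in\gen{I,1-fb}$ for all $b\in A_a$, then $f\in\Nil I$.
Indeed, this is classically true \cite[\S10.5]{EGA66}, and both conditions are geometric once the preimage of $I$ in $A$ is named by a relation symbol.
By Kuroki's theorem, every finitely generated $A_a$-algebra is Jacobson.
\end{example}

For a deeper application, we recall three classical theorems about a Noetherian local ring $R$ of dimension $d$.
\begin{enumerate}
\item[(a)] If a complex $0\to F_r\to\cdots\to F_0\to0$ of finite free modules has nonzero homology of finite length, then $d\le r$ \cite{Rob87}.
\item[(b)] An element that is regular on a nonzero finitely generated module of finite projective dimension is regular on $R$ \cite{PS73,Rob87}.
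\item[(c)] If $a_1,\ldots,a_d$ is a system of parameters, then $(a_1\cdots a_d)^t\notin\gen{a_1^{t+1},\ldots,a_d^{t+1}}$ for all $t$ \cite{Hoc73,And18}.
\end{enumerate}

\begin{corollary}\label{homological}
The following statements hold in IZF${}+{}$DC for every coherent Noetherian ring $A$.
In (1) and (2), let $F$ be a complex $0\to F_r\to\cdots\to F_0\to0$ of finite free modules, and assume that the zeroth Fitting ideal $I$ of $H_0(F)$ is contained in $\Jac0$.
\begin{enumerate}
\item If a power of $I$ annihilates the homology of $F$ and $\Kdim A/I\le n$, where $n\ge0$, then $\Kdim A\le n+r$.
\item If $F$ is a resolution of $H_0(F)$, then every element regular on $H_0(F)$ is regular on $A$.
\item Let $I=\gen{a_1,\ldots,a_d}\subseteq\Jac0$ and $\Kdim A/I\le0$. If $(a_1\cdots a_d)^t\in\gen{a_1^{t+1},\ldots,a_d^{t+1}}$ for some $t$, then $\Kdim A\le d-1$.
\end{enumerate}
\end{corollary}
\begin{proof}
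In each case the hypotheses form a geometric theory $T$ by \cref{geometric-examples}.

For (1) and (3), let $e$ be the asserted bound, and name a sequence $x$ of length $e+1$ by constants.
Let $\theta(s)$ say that $s\in I$ or $x$ is singular in $A_s$.
We check the hypothesis of \cref{main} classically, and we may assume $I\subseteq\pp$.
In (1), choose $n$ elements of $\pp A_\pp$ that, together with $I$, generate a $\pp A_\pp$-primary ideal.
Applying (a) to the tensor product of $F_\pp$ with their Koszul complex gives $\dim A_\pp\le e$.
In (3), the ideal $IA_\pp$ is $\pp A_\pp$-primary, so $\dim A_\pp\le d$, and (c) excludes equality.
In both cases $x$ is singular in $A_\pp$, and hence in $A_s$ for some $s\notin\pp$.

It remains to show that $x$ is singular if the elements satisfying $\theta$ generate $A$.
By \cref{barr}, we may again argue classically.
A chain of primes witnessing that $x$ is nonsingular lies in a maximal ideal. This maximal ideal contains $I$, and therefore contains every element satisfying $\theta$.

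For (2), let $a$ be regular on $H_0(F)$ and $ay=0$. Let $\theta(s)$ be ``$s\in I$ or $sy=0$''.
If $I\subseteq\pp$, then $H_0(F)_\pp\ne0$, so (b) gives the hypothesis of \cref{main}.
Hence $(1-i)y=0$ for some $i\in I\subseteq\Jac0$, and $y=0$.
\end{proof}

\section{Krull's height theorem}\label{sec-height}
This section is independent of the transfer theorem, and its proofs are predicative.
We replace the statement that an ideal avoids the minimal primes by the following notion, which is called nilregularity in \cite{CLS05}.

\begin{definition}
An ideal $L$ is \emph{dense modulo} an ideal $I$ if $sL\subseteq\Nil I$ implies $s\in\Nil I$. It is \emph{dense} if it is dense modulo $0$.
\end{definition}

Products of dense ideals are dense, and so is any ideal containing a dense ideal.
A finitely generated dense ideal stays dense in every localization.
If $C$ is finitely generated, then $C+(0:C^\infty)$ is dense, because $sC\subseteq\Nil0$ implies that a power of $s$ lies in $(0:C^\infty)$.

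\begin{lemma}\label{dimension}
Let $A$ be a ring and $n\ge0$.
\begin{enumerate}
\item If $I_1I_2\subseteq\Nil I$ and $\Kdim A/I_j\le n$ for $j=1,2$, then $\Kdim A/I\le n$.
\item If $\Kdim A\le n$, then $\Kdim A/L\le n-1$ for every finitely generated dense ideal $L$.
\item The converse of (2) holds if $A$ is coherent Noetherian.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}
\item A monoid that meets $I_1$ and $I_2$ also meets $I$.
\item Let $L=\gen{l_1,\ldots,l_k}$ and $x=(x_1,\ldots,x_n)$.
There are relations $l_i^{e_i}(m_i+c_il_i)=0$ with $m_i\in\mathcal S(x)$.
The element $s:=\prod_i(m_i+c_il_i)$ satisfies $sL\subseteq\Nil0$, so it is nilpotent. Hence a power of $\prod_im_i$ lies in $L$.
\item Given $x_0,\ldots,x_n$, the ideal $\gen{x_0}+(0:x_0^\infty)$ is finitely generated and dense. Hence it meets $\mathcal S(x_1,\ldots,x_n)$, which means that $0\in\mathcal S(x_0,\ldots,x_n)$.\qedhere
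\end{enumerate}
\end{proof}

In the rest of this section, $A$ is a coherent Noetherian ring.
The last assertion of the next lemma is proved in \cite{CLS05} for rings with decidable equality.

\begin{lemma}\label{regular-element}
Every finitely generated ideal $L$ contains an element $f$ with $(0:f^\infty)=(0:L^\infty)$. If $L$ is dense, then so is $\gen f$.
\end{lemma}
\begin{proof}
Since $(0:(L_1+L_2)^\infty)=(0:L_1^\infty)\cap(0:L_2^\infty)$, it suffices to treat $L=\gen{a,b}$.
Passing to $A/(0:L^\infty)$, we may assume $(0:L^\infty)=0$, and we must find a regular $f\in L$.
Put $g_0:=a$ and $g_{k+1}:=g_k(b+g_k)$, so that $g_k\equiv a^{2^k}$ modulo $b$.
Choose $k$ with $(0:g_k)=(0:g_{k+1})$, and let $f:=b+g_k$.
If $fx=0$, then $g_kx=0$. Hence $bx=0$ and $a^{2^k}x=0$, and so $x=0$.

For the last assertion, if $sf$ is nilpotent, then a power of $s$ lies in $(0:f^\infty)=(0:L^\infty)$, and so $sL\subseteq\Nil0$.
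\end{proof}

Krull's classical argument localizes at a minimal prime and uses the descending chain condition there.
The following lemma replaces this step.
We cannot compute the nilradical, so we enlarge a nilpotent ideal until it behaves like the nilradical for finitely many tests.

\begin{lemma}\label{descending}
Let $J_0\supseteq J_1\supseteq\cdots$ be finitely generated ideals of $A$ such that $(J_{n+1}:J_n)\subseteq\Nil0$ for all $n$. Then $A$ is trivial.
\end{lemma}
\begin{proof}
Let $N\subseteq\Nil0$ be a finitely generated ideal, and choose $k\ge1$ with $N^k=0$.
List the monomials of degree less than $k$ in generators of $N$ as $m_1,\ldots,m_l$, in order of decreasing degree.
Put $F_i:=\gen{m_1,\ldots,m_i}$. Then $F_0=0$, $F_l=A$ and $Nm_i\subseteq F_{i-1}$.
For $1\le i\le l$ and $0\le n\le l+1$, the ideal
\[C_{i,n}:=(J_n+F_{i-1}:m_i)\]
is finitely generated, contains $N$, and decreases with $n$.
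Put $D_{i,n}:=(N:C_{i,n}^\infty)$ and $N':=N+\sum_{i,n}C_{i,n}D_{i,n}$.
Then $N'$ is again finitely generated and contained in $\Nil0$.
Iterating this construction from $N=0$ gives an ascending chain. Hence we can choose $N$ and the $m_i$ so that $N'=N$.

The ideal $\prod_{i,n}(C_{i,n}+D_{i,n})$ is dense.
It is generated by products $s=\prod_{i,n}s_{i,n}$, where each $s_{i,n}$ is chosen from $C_{i,n}$ or from $D_{i,n}$.
It suffices to show that each such $s$ is nilpotent, since density then gives $1\in\Nil0$.

We work in $A_s$.
A choice of the first kind makes $C_{i,n}$ the unit ideal. A choice of the second kind makes $C_{i,n}=N$, since $C_{i,n}D_{i,n}\subseteq N$.
Let $U_n$ be the set of $i$ such that a choice of the first kind was made at $(i,n')$ for some $n'\ge n$.
The sets $U_0\supseteq\cdots\supseteq U_{l+1}$ are detachable subsets of $\{1,\ldots,l\}$, so $U_n=U_{n+1}$ for some $n\le l$.
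For this $n$ we have $C_{i,n}=C_{i,n+1}$ for all $i$: both are the unit ideal if $i\in U_n$, and both are $N$ otherwise.

We show by induction on $i$ that $J_n\cap F_i\subseteq J_{n+1}$ in $A_s$.
Let $x\in J_n$ and $x\equiv cm_i$ modulo $F_{i-1}$.
Then $c\in C_{i,n}=C_{i,n+1}$, so some $x'\in J_{n+1}$ satisfies $x-x'\in J_n\cap F_{i-1}$, and the inductive hypothesis applies.
Thus $J_n=J_{n+1}$ in $A_s$. Hence a power of $s$ lies in $(J_{n+1}:J_n)\subseteq\Nil0$.
\end{proof}

We now follow Krull's argument, with saturations in place of symbolic powers.

\begin{lemma}\label{saturated}
Let $a\in A$, and let $L$ be a finitely generated dense ideal with $(L:a)=L$. Then $L$ is dense modulo $\gen a$.
\end{lemma}
\begin{proof}
Let $sL\subseteq\Nil a$. Replacing $A$ by $A_s$, we may assume $L\subseteq\Nil a$, and we must show that $A/\gen a$ is trivial.
We apply \cref{descending} to the images of $J_n:=(L^n:a^\infty)$ in $A/\gen a$.
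So suppose that $tJ_n\subseteq J_{n+1}+\gen a$. We have to prove that $a$ is invertible in $A_t$.

We work in $A_t$.
Since $(J_n:a)=J_n$, we have $J_n=J_{n+1}+aJ_n$.
By Nakayama's lemma, $(1+ac)J_n\subseteq J_{n+1}$ for some $c$.
Hence $u:=a^k(1+ac)$ satisfies $uL^n\subseteq L^{n+1}$ for some $k$.
The determinant trick gives $(u^m-b)L^n=0$ for some $m$ and some $b\in L$.
Since $L^n$ is dense, $u^m-b$ is nilpotent, and so $u\in\Nil L$.
Since $(L:a)=L$, we get $1+ac\in\Nil L\subseteq\Nil a$. Thus $a$ is invertible.
\end{proof}

\begin{theorem}[The Principal Ideal Theorem]\label{pit}
Let $L\subseteq M$ be finitely generated ideals of a coherent Noetherian ring $A$.
If $L$ is dense and $M$ is dense modulo $L$, then $M$ is dense modulo $\gen a$ for every $a\in A$.
\end{theorem}
\begin{proof}
Put $L':=(L:a^\infty)$, and let $sM\subseteq\Nil a$.
Since $aL'\subseteq\Nil L$, we have $sL'M\subseteq\Nil L$. Hence $sL'\subseteq\Nil L\subseteq\Nil M$, and so $s^2L'\subseteq\Nil a$.
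By \cref{saturated} applied to $L'$, we get $s\in\Nil a$.
\end{proof}

Classically, taking $L\subsetneq M$ to be non-minimal primes recovers the statement that a prime of height at least two is not minimal over a principal ideal.

\begin{theorem}[The Height Theorem]\label{height}
Let $A$ be coherent Noetherian and $a_1,\ldots,a_r\in\Jac0$.
If $\Kdim A/\gen{a_1,\ldots,a_r}\le n$, then $\Kdim A\le n+r$.
\end{theorem}
\begin{proof}
It suffices to treat one element $a$. We use induction on $n$.
\begin{enumerate}
\item If $n=-1$, then $a\in\Jac0$ is invertible, so $A$ is trivial.
\item Let $n\ge0$, let $L$ be finitely generated and dense, and put $L':=(L:a^\infty)$.
By \cref{saturated} and \cref{dimension}-(2), we have $\Kdim A/\gen{L',a}\le n-1$.
Hence $\Kdim A/L'\le n$ by the inductive hypothesis.
Since $aL'\subseteq\Nil L$, \cref{dimension}-(1) gives $\Kdim A/L\le n$.
Thus $\Kdim A\le n+1$ by \cref{dimension}-(3).\qedhere
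\end{enumerate}
\end{proof}

The next proof uses the known fact that $\Kdim R\le0$ implies $\Kdim R[X]\le1$. This is \cite[Theorem XIII-8.20]{LQ15} applied to the arithmetic ring $R/\Nil0$.

\begin{theorem}\label{polynomial}
Let $A$ be coherent Noetherian and $n\ge-1$. Then $\Kdim A\le n$ if and only if $\Kdim A[X]\le n+1$.
\end{theorem}
\begin{proof}
Put $B:=A[X]$. Since $\gen X$ is dense, the ``if'' part follows from \cref{dimension}-(2).
We prove the converse by induction on $n$. The case $n=-1$ is trivial, so let $n\ge0$.
Let $L\subseteq M$ be finitely generated ideals of $B$ such that $L$ is dense and $M$ is dense modulo $L$.
By two applications of \cref{dimension}-(3), it suffices to show that $\Kdim B/M\le n-1$.

Let $E$ be the monoid of those $a\in A$ for which $\gen a$ is dense in $A$.
By \cref{regular-element}, it meets $\gen x+(0:x^\infty)$ for every $x\in A$.
Hence $\Kdim E^{-1}A\le0$, and so $\Kdim E^{-1}B\le1$.
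By two applications of \cref{dimension}-(2), the ring $E^{-1}(B/M)$ is trivial. Hence $M$ contains some $a\in E$.

We have $\Kdim A/\gen a\le n-1$, and so $\Kdim B/aB\le n$ by the inductive hypothesis.
By \cref{pit}, the ideal $M$ is dense modulo $aB$.
Thus $\Kdim B/M\le n-1$ by \cref{dimension}-(2).
\end{proof}

\section{Inductively Noetherian rings}\label{sec-inductive}
We finally determine what happens to theorems that are not local.

\begin{definition}[\cite{CP99}]
A finite list in a ring $A$ is \emph{good} if one of its entries lies in the ideal generated by the preceding entries.
Let $\sigma.b$ denote the list $\sigma$ with $b$ appended.
The ring $A$ is \emph{inductively Noetherian} if the empty list belongs to every set of lists that contains the good lists and that contains $\sigma$ whenever it contains $\sigma.b$ for all $b\in A$.
\end{definition}

Such a ring is Noetherian; see \cite{BSB23} for a comparison of the definitions.
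The idea behind the next proof, that inductive conditions survive forcing, is familiar from formal topology, and Blechschmidt has advocated it for Noetherian conditions.

\begin{theorem}\label{inductive}
Let $T,S$ be geometric theories.
If ZFC proves that every Noetherian model of $T$ satisfies $S$, then IZF proves that every inductively Noetherian model of $T$ satisfies $S$.
\end{theorem}
\begin{proof}
A model on $\N$ is Noetherian if and only if every $X\subseteq\N$ is contained in the ideal generated by a finite list of its elements.
So the classical statement, restricted to models on $\N$, is $\Pi^1_2$, and it is provable in ZF.
By the proof of \cref{barr}, it remains to show that $\tilde A$ is Noetherian in $V^{(\BB)}$.

Let $X\in V^{(\BB)}$ and $X_m:=\val{m\in X}$. For a list $\nu=(n_1,\ldots,n_l)$ of natural numbers, put
\[\textstyle W_\nu:=\bigcap_iX_{n_i}\cap\bigcap_m\bigl(X_m\Rightarrow|m\in\gen\nu|^{**}\bigr),\]
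where $q\in(U\Rightarrow U')$ means that every $r\ge q$ in $U$ lies in $U'$.
We must prove $(\bigcup_\nu W_\nu)^{**}=P$. So we fix $p\in(\bigcup_\nu W_\nu)^*$ and prove $G$.
Let $\Phi(\sigma)$ be the following statement:
\begin{quote}
if $q\ge p$ lies in $X_{n_1}\cap\cdots\cap X_{n_l}$, $\sigma=(q_{n_1},\ldots,q_{n_l})$, and ``$\sigma$ is good'' implies $G$, then $G$ holds.
\end{quote}
This is true for good $\sigma$.
Suppose that $\Phi(\sigma.b)$ holds for all $b$, and let $q$ and $\nu$ be as in $\Phi(\sigma)$.
By the choice of $p$, it suffices to show that $q\in W_\nu$.
So let $r\ge q$ lie in $X_m$, and let $r'\ge r$ lie in $|m\in\gen\nu|^*$. We have to prove $G$.
Extending $r'$, we may assume that $b:=r'_m$ is defined.
Then $b\in\gen\sigma$ implies $G$, and so ``$\sigma.b$ is good'' implies $G$.
Hence $\Phi(\sigma.b)$, applied to $r'$ and $\nu.m$, gives $G$.

Thus $\Phi$ holds for the empty list, which is not good. Taking $q=p$ gives $G$.
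\end{proof}

The corresponding statement for Richman--Seidenberg rings is false, even for Boolean rings.

\begin{proposition}\label{sharp}
Assume that ZF is consistent.
\begin{enumerate}
\item \Cref{inductive} fails for coherent Noetherian rings in place of inductively Noetherian rings, even if DC is added.
\item \Cref{main} fails if the word ``coherent'' is deleted.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $H\subseteq\N$ be Post's hypersimple set \cite{Pos44}.
It is computably enumerable, its complement is infinite, and for every total computable function $h$ there is an $n$ with $[n,n+h(n)]\subseteq H$.
The last property is provable in IZF by \cref{barr}, since both the totality of a program and the existence of such an $n$ are geometric.
By realizability \cite{McC84}, IZF${}+{}$DC is consistent with the assertion that every function $\N\to\N$ is computable. We work under this assertion.

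For $\varepsilon\in\{0,1\}$, put
\[A^{(\varepsilon)}:=\F_2[e_0,e_1,\ldots]\big/\gen{e_ie_j\ (i\ne j),\ e_i^2-\varepsilon e_i\ (i\in\N),\ e_i\ (i\in H)}.\]
Every element is represented by an $\F_2$-linear combination of $1,e_0,e_1,\ldots$.
We show that $A^{(\varepsilon)}$ is Noetherian.
Given a chain $(I_k)$, choose representatives of generators of each $I_k$.
Put $K(n):=2^{2^{n+1}}$, and choose $h(n)$ so that those of $I_0,\ldots,I_{K(n)}$ involve only $e_i$ with $i\le n+h(n)$.
For some $n$, the elements $e_n,\ldots,e_{n+h(n)}$ vanish.
Then each of $I_0,\ldots,I_{K(n)}$ is generated by a detachable subset of the $2^{n+1}$ formal linear combinations of $1,e_0,\ldots,e_{n-1}$.
Two of these subsets coincide, so two consecutive terms of the chain are equal.

Let $T$ have constants $e_i$ and the axioms $e_i\in\gen{e_0,\ldots,e_{i-1}}\to i\in H$, where ``$i\in H$'' is a disjunction over the stages of an enumeration of $H$.
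Comparing coefficients shows that both rings are nontrivial models of $T$.
On the other hand, ZFC proves that $T$ has no Noetherian model, since the complement of $H$ is infinite.
\begin{enumerate}
\item The ring $A^{(1)}$ is Boolean, and hence coherent. Take $S$ to be the theory of the trivial ring.
\item Add to $T$ the axiom $\forall x\,(x^2=0\vee x^2=1)$, which holds in $A^{(0)}$.
Classically, every model now equals its localization at any prime.
Hence the hypothesis of \cref{main} holds with $\theta$ the empty disjunction, but the conclusion fails for $A^{(0)}$.\qedhere
\end{enumerate}
\end{proof}

\end{document}
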